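# A short proof of the phase transition for transfer-assisted clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chakraborty and Nandy determined, up to a logarithmic factor, when a two-component Gaussian mixture can be clustered consistently with the help of a second, aligned mixture. We give a short proof of both directions of their theorem. Necessity follows from the Cauchy–Schwarz inequality and three explicit second moments. Sufficiency, for their algorithm, follows from one Gram-matrix estimate and rotational symmetry. The proof gives explicit constants and removes the logarithm.

## 1. The problem and the results

### Model

We observe a target matrix and a source matrix,

$$X=a\,zu^\top+G\in\mathbb R^{n\times d},\qquad Y=b\,wv^\top+H\in\mathbb R^{m\times d}.$$

The entries of $G$ and $H$ are independent standard Gaussians. The parameter set $\Omega$ consists of all labels $z\in\{\pm1\}^n$, $w\in\{\pm1\}^m$ and all unit vectors $u,v$ with $|\langle u,v\rangle|\ge\mu$. The loss and the minimax risk are

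$$L(\hat z,z)=\min_{\sigma=\pm1}\frac1n\,\#\{i:\hat z_i\ne \sigma z_i\},\qquad R=\inf_{\hat z}\sup_\Omega\mathbb E\,L(\hat z,z).$$

This is the model of [CN], with $(n,m,a,b)=(n_T,n_S,\Delta_T,\Delta_S)$. We have divided each dataset by its noise level, which changes neither $R$ nor the algorithm below. Put

$$T=\frac{na^4}{d},\qquad T_*=\min\{a^2,T\},\qquad \lambda=\frac{mb^4}{d},\qquad S=\mu^2a^2\min\Big\{1,\frac{mb^2}{d}\Big\}.$$

### Algorithm 1 of [CN]

For a matrix $A$ with $p$ rows, let $B=AA^\top-\operatorname{diag}(AA^\top)$. Start from the signs of a top eigenvector of $B$ and apply $\eta\mapsto\operatorname{sgn}(B\eta)$ a total of $\lfloor3\log p\rfloor$ times, with $\operatorname{sgn}0=1$. Call the result $\mathrm{Cl}(A)$. This is Ndaoud's procedure [N].

The *target branch* of the algorithm outputs $\mathrm{Cl}(X)$. The *source branch* outputs $\operatorname{sgn}(X\hat v)$, where

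$$\hat v=Y^\top\hat x/\|Y^\top\hat x\|\tag{1}$$

and the unit vector $\hat x$ is given by one of two rules.

- *Singular-vector rule*, used when $d\lesssim m$: $\hat x$ is a top eigenvector of $YY^\top$. Then $\hat v$ is the top right singular vector of $Y$, whose sign does not affect the risk.
- *Averaging rule*, used when $d\gg m$: $\hat x=\mathrm{Cl}(Y)/\sqrt m$.

An oracle selects the target branch if $T_*\to\infty$, and the source branch otherwise.

### Previously known results

Without a source, Ndaoud [N] showed that consistent clustering is possible exactly when $T_*\to\infty$. Nguyen and Couillet [NC] derived the Bayes risk for correlated mixtures with proportional dimensions by a non-rigorous cavity argument. The best known result for the present problem is the main theorem of [CN], which has two halves.

> **Sufficiency** [CN, Theorem 1]. Let $d\ge4$ and $n,m\to\infty$. The algorithm satisfies $\mathbb EL\to0$ if $T_*\to\infty$, or if $S\to\infty$ and $\lambda/(\log m)^2\to\infty$.
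>
> **Necessity** [CN, Theorem 4]. There are constants $c_1,\dots,c_4>0$ such that, if $R\to0$ as $n,m,d\to\infty$, then eventually one of the following holds:
>
> (A) $a\ge c_1\max\{1,(d/n)^{1/4}\}$;
>
> (B) $b\ge c_2(d/m)^{1/4}$, $\ \mu a\ge c_3$, and $\mu ab\ge c_4\sqrt{d/m}$.

To my knowledge, the proof in [CN] is the only previous one. For necessity, it combines Assouad's method with four separate total-variation bounds between Gaussian mixtures, using eighteen lemmas. For sufficiency, it imports the almost-full and exact recovery theorems of [N], a perturbation theorem of [CZ] and a lemma of [LZZ], and adds two separate anti-concentration arguments.

### What is new

**Theorem 1 (necessity).** Take $c_1=c_2=c_3=c_4=\frac12$. If $n$ exceeds an absolute constant and neither (A) nor (B) holds, then

$$R\ge\tfrac1{10}\big(1-d^{-1/2}-\sqrt2\,e^{-n/100}\big).$$

**Theorem 2 (sufficiency).** Let $d\ge4$ and $n,m\to\infty$. The following hold uniformly over $\Omega$.

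1. If $T_*\to\infty$, the target branch satisfies $\mathbb EL\to0$.
2. Suppose $S\to\infty$. Suppose also that $\lambda\to\infty$, or that $d\to\infty$ and $\lambda\ge10^8$. Then the source branch satisfies $\mathbb EL\to0$. This holds for the singular-vector rule at every aspect ratio, and for the averaging rule whenever $d\ge m$.

These theorems contain both halves of the theorem of [CN]. They also settle two questions raised there: the logarithm is unnecessary, and the singular-vector rule works when $d\gg m$.

The main contribution is the proof, in Sections 2 and 3. It rests on two observations.

- A blind guess gets 90% of the labels right with exponentially small probability. So the lower bound needs no total-variation estimates, and even an exponentially large second moment is enough.
- Both source rules commute with rotations. So the upper bound needs only a crude estimate of $\langle\hat v,v\rangle$, and no exact recovery of the source labels.

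Section 4 is not needed for these theorems. It reuses the same second moments to show that the necessary thresholds, other than the one on $\lambda$, must diverge. We do not treat the multi-source and multi-cluster extensions in [CN].

**Credit for the tools.** The second-moment identity (2) is classical; see [BMVVX] for its use in clustering. Our use of Cauchy–Schwarz is a form of the $\chi^2$ Fano inequality [G, CGZ]. The correlated sign prior and the idea of using anti-concentration come from [CN]. Rotational invariance of singular vectors is used in [LZZ]. Lemma 2 is a crude version of standard spectral arguments, as in [N].

## 2. Proof of necessity

We use priors in which $z$ is uniform and $z$, $w$, $(u,v)$ are independent. Let $\mathbb P$ be the resulting law. Given a law $Q$ for the source matrix, define a reference law $\mathbb P_0$ under which $z,X,Y$ are independent, $z$ is uniform, $X$ is standard Gaussian, and $Y\sim Q$.

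Let $\ell_v$ be the density of $Y$ given $v$ with respect to $Q$. The likelihood ratio of $(z,X,Y)$ is

$$\Lambda=\frac{d\mathbb P}{d\mathbb P_0}=\mathbb E_{u,v}\big[e^{a z^\top Xu-na^2/2}\,\ell_v(Y)\big].$$

Write $\Lambda^2$ using an independent copy $(u',v')$ of $(u,v)$, and integrate over $X$ and $Y$. For every value of $z$, this gives

$$M_n:=\mathbb E_0[\Lambda^2\mid z]=\mathbb E\Big[e^{na^2\langle u,u'\rangle}\,\mathbb E_Q(\ell_v\ell_{v'})\Big].\tag{2}$$

**Lemma 1.** For each bound below there are a prior and a law $Q$ that achieve it and satisfy $\mathbb P(\Omega^c)\le d^{-1/2}$. Neither $Q$ nor the law of $(u,v,w)$ depends on $n$.

- (i) $\ \frac1n\log M_n\le a^2$.
- (ii) $\ \frac1n\log M_n\le \frac T2+\big(\sqrt S+(T/n)^{1/4}\big)^2$.
- (iii) $\ \frac1n\log M_n\le\frac{T}{1-\lambda}+\frac1{2n}\log\frac2{1-\lambda}$, provided $\lambda<1$.

*Proof.* Let $\zeta$ be uniform on $\{\pm1\}^d$, and let $N$ be an independent standard normal variable.

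(i) Fix $u=v$ and $w$, and let $Q$ be the law of $Y$. Then $\ell_v=1$ and $M_n=e^{na^2}$.

(ii) Take $w=(1,\dots,1)$, $v=\zeta/\sqrt d$ and $u_r=\kappa_rv_r$. Here the $\kappa_r$ are independent signs, independent of $\zeta$, with mean $\nu=\min\{1,\mu+d^{-1/4}\}$. The inner product $\langle u,v\rangle$ has mean $\nu$ and variance $(1-\nu^2)/d$. Chebyshev's inequality gives $\mathbb P(\Omega^c)\le d^{-1/2}$.

Let $Q$ be the marginal law of $Y$, and put $y_r=bd^{-1/2}\sum_jY_{jr}$. Then

$$\ell_v=\prod_{r=1}^d\frac{e^{\zeta_ry_r}}{\cosh y_r}=\prod_{r=1}^d(1+\zeta_r\tanh y_r).$$

Under $Q$ the $y_r$ are i.i.d. and symmetric. Hence $\mathbb E_Q(\ell_v\ell_{v'})=\prod_r(1+q\zeta_r\zeta_r')$, where $q=\mathbb E_Q\tanh^2y_1\le1$.

Given $\zeta_1=1$, the variable $y_1$ is normal with mean and variance $\beta=mb^2/d$. Since $\tanh$ is odd and 1-Lipschitz,

$$q=\mathbb E_Q[(1+\tanh y_1)\tanh y_1]=\mathbb E\tanh(\beta+\sqrt\beta N)\le\beta.$$

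Now (2) factors over the coordinates. With $h=na^2/d$,

$$M_n=\Big(\mathbb E\big[e^{h\zeta_1\zeta_1'\kappa_1\kappa_1'}(1+q\zeta_1\zeta_1')\big]\Big)^d=(\cosh h+\nu^2q\sinh h)^d\le e^{d(h^2/2+\nu^2qh)}.$$

The last step uses $\cosh h\le e^{h^2/2}$ and $\tanh h\le h$. The exponent equals $n(T/2+\nu^2a^2q)$. Finally,

$$\nu a\sqrt q\le\mu a\sqrt q+ad^{-1/4}\le\sqrt S+(T/n)^{1/4}.$$

(iii) Take $u=v=\zeta/\sqrt d$, take $w$ uniform, and let $Q$ be standard Gaussian. Put $Z=\sqrt d\,\langle v,v'\rangle$. Then

$$\mathbb E_Q(\ell_v\ell_{v'})=\mathbb E_{w,w'}e^{b^2\langle w,w'\rangle\langle v,v'\rangle}=\cosh^m\!\big(b^2\langle v,v'\rangle\big)\le e^{\lambda Z^2/2}.$$

Also,

$$na^2\langle u,u'\rangle=\sqrt{nT}\,Z\le\frac{nT}{1-\lambda}+\frac{(1-\lambda)Z^2}{4}.$$

So $M_n\le e^{nT/(1-\lambda)}\,\mathbb Ee^{\theta Z^2/2}$, where $\theta=(1+\lambda)/2<1$. Since $\mathbb Ee^{xZ}=\cosh^d(x/\sqrt d)\le e^{x^2/2}$ for every real $x$,

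$$\mathbb Ee^{\theta Z^2/2}=\mathbb Ee^{\sqrt\theta NZ}\le\mathbb Ee^{\theta N^2/2}=\sqrt{2/(1-\lambda)}.\qquad\square$$

**Proof of Theorem 1.** Condition (A) says that $a^2\ge\frac14$ and $T\ge\frac1{16}$. Condition (B) says that $\lambda\ge\frac1{16}$ and $S\ge\frac14$. If both fail, then one of the following holds:

- $a^2<\frac14$;
- $T<\frac1{16}$ and $S<\frac14$;
- $T<\frac1{16}$ and $\lambda<\frac1{16}$.

The corresponding part of Lemma 1 bounds $\frac1n\log M_n$ by $\frac14$, $\frac9{32}+o(1)$ or $\frac1{15}+o(1)$. The $o(1)$ terms depend only on $n$. So $M_n\le e^{0.3n}$ once $n$ exceeds an absolute constant.

Fix any estimator $\hat z$. Under $\mathbb P_0$ it is independent of the uniform vector $z$. Hoeffding's inequality therefore gives $\mathbb P_0(L\le0.1)\le2e^{-2(0.4)^2n}=2e^{-0.32n}$. By Cauchy–Schwarz,

$$\mathbb P(L\le0.1)=\mathbb E_0[\Lambda\mathbf 1_{L\le0.1}]\le\sqrt{M_n\,\mathbb P_0(L\le0.1)}\le\sqrt2\,e^{-n/100}.$$

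The worst-case risk of $\hat z$ over $\Omega$ is at least

$$\mathbb E[L\mathbf 1_\Omega]\ge0.1\,\big(1-\mathbb P(\Omega^c)-\mathbb P(L\le0.1)\big),$$

which proves the theorem. $\square$

## 3. Proof of sufficiency

We use two textbook bounds [V, Proposition 5.34 and Corollary 5.35]. Let $g\in\mathbb R^p$ and $\Gamma\in\mathbb R^{p\times k}$ be standard Gaussian, and let $\tau\ge0$. Then

$$\mathbb P\big(\|g\|>\sqrt p+\tau\big)\le e^{-\tau^2/2},\qquad
\mathbb P\Big(\max_{\|x\|=1}\big|\|\Gamma^\top x\|-\sqrt k\big|>\sqrt p+\tau\Big)\le2e^{-\tau^2/2}.\tag{3}$$

All matrix norms are operator norms.

**Lemma 2.** Let $A=s\,xy^\top+\Gamma\in\mathbb R^{p\times k}$, where $s>0$ and $x,y$ are fixed unit vectors. Write $AA^\top=s^2xx^\top+kI+W$, and put $\delta=\|W\|/s^2$.

- (a) For $t\ge1$, with probability at least $1-3e^{-t^2p/2}$, we have $\|W\|\le4t^2(s\sqrt p+\sqrt{pk}+p)$.
- (b) Every top unit eigenvector $\hat x$ of $AA^\top$ satisfies $\langle\hat x,x\rangle^2\ge1-2\delta$.
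- (c) If $\sqrt p\,x\in\{\pm1\}^p$ and $\delta':=2\delta+1/p\le\frac14$, then $L(\mathrm{Cl}(A),\sqrt p\,x)\le4\delta'^2\le\frac14$.

*Proof.* (a) We have

$$W=s\big(x(\Gamma y)^\top+(\Gamma y)x^\top\big)+(\Gamma\Gamma^\top-kI).$$

Apply (3) with $\tau=t\sqrt p$. With the stated probability, $\|\Gamma y\|\le2t\sqrt p$ and $\|\Gamma\Gamma^\top-kI\|\le4t\sqrt{pk}+4t^2p$.

(b) Comparing the quadratic form of $xx^\top+W/s^2$ at $\hat x$ and at $x$ gives $\langle\hat x,x\rangle^2+\delta\ge1-\delta$.

(c) Deleting the diagonal of $AA^\top$ gives $B=s^2(xx^\top+F)$, where $F=(W-\operatorname{diag}W)/s^2-I/p$. Thus $\|F\|\le\delta'$.

Call a unit vector $\xi$ *good* if $|\langle x,\xi\rangle|\ge\frac12$. For good $\xi$, write

$$B\xi/s^2=\langle x,\xi\rangle x+F\xi.$$

Every entry of the first term has magnitude at least $1/(2\sqrt p)$, and $\|F\xi\|\le\delta'$. So adding $F\xi$ changes at most $4\delta'^2p\le p/4$ signs. Hence $\operatorname{sgn}(B\xi)$ has loss at most $4\delta'^2$, and $\operatorname{sgn}(B\xi)/\sqrt p$ is again good.

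A top unit eigenvector $\xi$ of $B$ is good, by the comparison used in (b). Its eigenvalue is at least $s^2(1-\delta')>0$, so $\operatorname{sgn}\xi=\operatorname{sgn}(B\xi)$. By induction, the loss bound holds for every iterate. $\square$

**Proof of Theorem 2, part 1.** Apply Lemma 2 to $X$, with $s=a\sqrt n$ and $t=1$. With probability at least $1-3e^{-n/2}$,

$$\delta\le4(a^{-1}+T^{-1/2}+a^{-2})\to0.$$

Since $L\le1$, part (c) gives $\mathbb EL\to0$. $\square$

**Proof of Theorem 2, part 2.** Put $\alpha=\langle\hat v,v\rangle$. We may assume $\lambda\ge10^8$ and $m\ge100$.

*Step 1: with probability tending to one, $|\alpha|\ge\frac1{10}\min\{1,b\sqrt{m/d}\}$.*

Apply Lemma 2 to $Y^\top$ if $d<m$, and to $Y$ if $d\ge m$. In both cases $s^2=mb^2=\sqrt{\lambda md}$ and $p\le\sqrt{pk}=\sqrt{md}$.

Take $t=(\lambda/10^8)^{1/8}$. Under either hypothesis on $\lambda$ we have $t^2p\to\infty$. So, with probability tending to one,

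$$\delta\le4t^2(\lambda^{-1/4}+2\lambda^{-1/2})\le12t^2\lambda^{-1/4}=0.12.$$

If $d<m$, part (b) gives $\alpha^2\ge0.76$, which suffices.

If $d\ge m$, part (b) or (c), according to the rule, gives $|\langle\hat x,w\rangle|\ge\sqrt m/2$. In this case $b\ge\lambda^{1/4}\ge100$. By (3), $\|Hv\|\le2\sqrt m$ and $\|H\|\le3\sqrt d$ with probability tending to one. Then (1) gives

$$|\alpha|=\frac{|b\langle w,\hat x\rangle+\langle Hv,\hat x\rangle|}{\|Y^\top\hat x\|}\ge\frac{(b/2-2)\sqrt m}{b\sqrt m+3\sqrt d}\ge\frac1{10}\min\{1,b\sqrt{m/d}\}.$$

*Step 2: for $0<\varepsilon\le\frac12$, we have $\mathbb P\big(|\langle\hat v,u\rangle|<\varepsilon\mu|\alpha|\big)\le2\varepsilon$.*

Under both rules, $\hat x$ is a function of $YY^\top$. So, for an orthogonal matrix $O$, replacing $Y$ by $YO^\top$ in (1) replaces $\hat v$ by $O\hat v$. If $Ov=v$, then $YO^\top$ has the same law as $Y$. In that case $O\hat v$ has the same law as $\hat v$, and the same inner product $\alpha$ with $v$.

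Since $d\ge4$, there is a three-dimensional subspace $V\subseteq v^\perp$ containing $u-\langle u,v\rangle v$. Let $O$ be an independent, uniformly random rotation of $V$ that fixes $V^\perp$ pointwise. By Archimedes' theorem, a coordinate of a uniform point on the unit sphere of $\mathbb R^3$ is uniform on $[-1,1]$. So, given $\hat v$, the variable $\langle O\hat v,u\rangle$ has the law of $c+rU$, where

$$c=\alpha\langle u,v\rangle,\qquad r=\|P_V\hat v\|\,\|P_Vu\|,\qquad U\sim\mathrm{Unif}[-1,1],$$

and $P_V$ is the orthogonal projection onto $V$.

The event $|c+rU|<\varepsilon|c|$ is empty unless $r>|c|/2$. In that case it confines $U$ to an interval of length at most $4\varepsilon$, so it has probability at most $2\varepsilon$. The claim follows because $|c|\ge\mu|\alpha|$.

*Step 3: conclusion.* Given $Y$, each entry of $\operatorname{sgn}(X\hat v)$ differs from the corresponding entry of $\operatorname{sgn}(\langle\hat v,u\rangle)\,z$ with probability $\Phi(-a|\langle\hat v,u\rangle|)$. Here $\Phi$ is the standard normal distribution function. Steps 1 and 2 give

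$$\mathbb EL\le o(1)+2\varepsilon+\Phi(-\varepsilon\sqrt S/10).$$

Take $\varepsilon=S^{-1/4}$. None of the bounds depends on the point of $\Omega$. $\square$

This completes the proof of the main theorem of [CN].

## 4. A complement: the thresholds must diverge

The necessary conditions of [CN] involve fixed constants, while the sufficient conditions require divergence. The next theorem closes this gap outside a bounded range of $\lambda$.

**Theorem 3.** Let $n,m,d\to\infty$. If $R\to0$, then $T_*+S\to\infty$. Moreover:

- if $\lambda\ge10^8$, then $R\to0$ if and only if $T_*+S\to\infty$;
- if $\limsup\lambda<1$, then $R\to0$ if and only if $T_*\to\infty$.

The constant $10^8$ is not optimised. We claim no equivalence for $\lambda$ between the two ranges.

**Lemma 3.** For $n\ge2$ and each prior of Lemma 1,

$$R\ge\tfrac18M_{2n}^{-4/n}-d^{-1/2}.$$

*Proof.* Let $g_1,g_2,\dots$ be independent standard Gaussian vectors in $\mathbb R^d$, independent of $(u,Y)$. Put $D_k=(Y,au+g_1,\dots,au+g_k)$.

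*Reduction to one label.* As in [N], we reveal all labels but one. Let $\pi$ be the least error probability for guessing $z_i$ from $X$, $Y$ and the other target labels. Multiply the other rows of $X$ by their labels. The problem becomes a test between the equally likely laws $P_\pm$ of $(D_{n-1},\pm au+g_n)$. The Bretagnolle–Huber inequality [Ts, Lemma 2.6] states that

$$\pi=\tfrac12\int\min(dP_+,dP_-)\ge\tfrac14e^{-\mathrm{KL}(P_+\|P_-)}.$$

As in [CN], products of labels remove the global sign. The guess $\hat z_i\hat z_{i+1}z_{i+1}$ for $z_i$, with indices modulo $n$, errs with probability at least $\pi$. At most $2nL$ of these $n$ guesses are wrong. Hence $\mathbb EL\ge\pi/2$ under the prior, and $R\ge\pi/2-d^{-1/2}$.

It remains to show that $\mathrm{KL}(P_+\|P_-)\le\frac4n\log M_{2n}$.

*Convexity.* The function $\psi(x)=\log\mathbb E[e^{a\langle u,x\rangle}\mid D_{n-1}]$ is convex. Under $P_\pm$, the last vector has conditional density $e^{\psi(\pm x)-a^2/2}$ with respect to the standard Gaussian law. By Bayes' formula, $\nabla\psi(au+g_n)=a\bar u$, where $\bar u=\mathbb E[u\mid D_n]$. The symmetry of $g_n$ and then convexity give

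$$\mathrm{KL}(P_+\|P_-)=\mathbb E\big[\psi(au+g_n)-\psi(-au+g_n)\big]\le2a^2\,\mathbb E\langle\bar u,u\rangle=2a^2\,\mathbb E\|\bar u\|^2.\tag{4}$$

*Doubling the sample.* Write $\gamma$ for the standard Gaussian law in the appropriate dimension. A law $P$ with mean vector $\xi$ satisfies

$$\mathrm{KL}(P\|\gamma)=\mathrm{KL}(P\|\mathcal N(\xi,I))+\tfrac12\|\xi\|^2\ge\tfrac12\|\xi\|^2.$$

Given $D_n$, each of the last $n$ vectors of $D_{2n}$ has mean $a\bar u$. Apply Jensen's inequality to (2) with $z=(1,\dots,1)$, and then use the chain rule for relative entropy:

$$\log M_{2n}\ge\mathrm{KL}\big(\mathrm{law}(D_{2n})\,\|\,Q\otimes\gamma\big)\ge\tfrac12na^2\,\mathbb E\|\bar u\|^2.$$

Together with (4), this is the required bound. $\square$

**Proof of Theorem 3.** Suppose $R\to0$. By Lemma 3, $\frac1n\log M_{2n}\to\infty$ for each prior. Apply Lemma 1 with $2n$ in place of $n$, which doubles $T$ and leaves $a,S,\lambda$ unchanged.

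Part (i) gives $a\to\infty$, and part (ii) gives $T+S\to\infty$. Hence $T_*+S\ge\min\{a^2,T+S\}\to\infty$. If $\limsup\lambda<1$, part (iii) also gives $T\to\infty$, so $T_*\to\infty$.

The converses follow from Theorem 2. When $\lambda\ge10^8$, use the target branch if $T_*\ge S$ and the source branch otherwise. $\square$
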